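\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\seq}{\subseteq}
\newcommand{\df}{\coloneqq}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\BD}{\text{\sc bd}}
\newcommand{\ext}{\mathrel{\tau}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\rs}{{\upharpoonright}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Subo}{Sub_o}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{construction}{Construction}
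\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Intuitionistic Logic and Cohomological Dimension]{Intuitionistic Logic and Cohomological Dimension, for Compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03B55. Secondary: 06D20; 54F45; 55M10.}
\keywords{Intermediate logic; topological semantics; locally finite Heyting algebra; covering dimension; cohomological dimension; absolute extensor.}

\begin{document}

\begin{abstract}
By a theorem of Tarski, intuitionistic logic cannot tell two dense-in-itself compact metric spaces apart when it is interpreted in all their open sets. Bezhanishvili, Marra, McNeill and Pedrini found that it does see the dimension of a polyhedron when it is interpreted in the locally finite algebra of open subpolyhedra. We show that the same language reaches much further into dimension theory. Say that a compact metric space \emph{admits} an intermediate logic if the logic is valid in a locally finite Heyting algebra of open sets that is a base for the space. The bounded-depth logics then define covering dimension for all such spaces. Our main theorem attaches to every countable CW complex $K$ an intermediate logic that is admitted by exactly those spaces for which the double suspension of $K$ is an absolute extensor. It follows that, among finite-dimensional spaces, cohomological dimension at most $n$ is defined by a propositional logic, for every coefficient group and every $n\geq 3$.
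\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Intuitionistic formul\ae\ take values in the Heyting algebra $\Op(X)$ of open subsets of a space $X$. Tarski \cite{Tarski} proved that the formul\ae\ valid in $\Op(X)$ are just the theorems of intuitionistic logic whenever $X$ is a non-empty separable metric space without isolated points. This semantics therefore makes no distinction between a Cantor set and a cube.

Bezhanishvili, Marra, McNeill and Pedrini \cite{BMMP} recovered geometry by using fewer open sets. They proved that the open subpolyhedra of a compact polyhedron $P$ form a locally finite subalgebra $\Subo P$ of $\Op(P)$. They also proved that $\dim P\leq d$ exactly when $\Subo P$ validates the formula $\BD_d$, where
\[
\BD_0\df p_0\vee\neg p_0,\qquad \BD_{d}\df p_d\vee(p_d\to\BD_{d-1}).
\]
Later work gave a combinatorial criterion for a logic to be the logic of a class of polyhedra \cite{ABGM1}, axiomatised the logic of convex polyhedra \cite{ABGM2}, and characterised the definable classes of polyhedra \cite{GT}. These results all concern spaces with a given piecewise linear structure. They leave open how much of dimension theory the propositional language can express. Polyhedra cannot settle this, because the classical notions of dimension coincide on them.

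To pose the question for an arbitrary \emph{compactum}, that is, a compact metrisable space, we keep two features of $\Subo P$. A \emph{tame base} of a space $X$ is a locally finite Heyting subalgebra of $\Op(X)$ that is a base for the topology. We say that $X$ \emph{admits} an intermediate logic $L$ if some tame base of $X$ validates $L$. This is a topological property of $X$. For example, a compactum admits classical logic exactly when it is a Stone space. The requirement of being a base is essential, since every intermediate logic is the logic of some subalgebra of $\Op(\R)$ \cite{BGL}.

In Section \ref{s:dim} we show that a compactum admits the logic axiomatised by $\BD_d$ exactly when its covering dimension is at most $d$. We also show that polyhedra of equal dimension admit the same logics. Beyond polyhedra the picture changes completely. For a CW complex $M$, write $X\ext M$ if every continuous map from a closed subset of $X$ to $M$ extends over $X$; one says that $M$ is an \emph{absolute extensor} for $X$. Modern dimension theory is organised around this relation \cite{Survey}. The covering dimension of $X$ is at most $n$ when $X\ext S^n$, and its \emph{cohomological dimension} $\dim_GX$ over an abelian group $G$ is at most $n$ when $X\ext K(G,n)$. Write $\Sigma$ for unreduced suspension.

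\begin{mainthm}
For every non-empty countable CW complex $K$ there is an intermediate logic $L_K$, with the finite model property, such that a compactum $X$ admits $L_K$ if, and only if, $X\ext\Sigma^2K$.
\end{mainthm}

\begin{maincor}
For every abelian group $G$ and every $n\geq3$ there is an intermediate logic $L_{G,n}$ such that a finite-dimensional compactum $X$ admits $L_{G,n}$ if, and only if, $\dim_GX\leq n$. Consequently, the logics admitted by $X\times[0,1]^3$ determine $\dim_GX$ for all $G$.
\end{maincor}

For an illustration, let $\Pi_p$ be Pontryagin's surface for the prime $p$. The space $\Pi_p\times\Pi_p$ has covering dimension $4$. Its dimension over $\Z/q$ is $4$ if $q=p$, and $2$ for every other prime $q$ \cite{Survey}. Thus it admits $L_{\Z/q,3}$ exactly when $q\neq p$, while no polyhedron of dimension $4$ admits any of these logics.

The difficulty is that $X\ext M$ asserts the existence of a map. An identity of Heyting algebras passes to subalgebras, so it cannot demand the existence of any new open set. The solution to an extension problem must therefore be recoverable from the very sets used to pose the problem. We construct a base in which, wherever three regions meet, the way they meet spells out a solution. The frames that carry this information are defined in Section \ref{s:frames}, and the two directions of the Theorem are proved in Sections \ref{s:sound} and \ref{s:complete}. Three regions meet in codimension two, which accounts for the double suspension.

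Several ingredients have precedents. Covering dimension was characterised through the Krull dimension of lattice bases in \cite{Vinokurov,Isbell}; see \cite{BBLM} for Krull dimension in logic. The passage between $M$ and $\Sigma M$ through separators belongs to extension theory \cite{Intersection,DD}. Section \ref{s:dim} adapts Hurewicz's construction of maps with zero-dimensional fibres. Coding by ladder-shaped frames is a familiar device in modal logic \cite{CZ}, and planting small copies of a frame in a space goes back to \cite{Tarski}.

\section{Preliminaries}\label{s:pre}

Our references are \cite{CZ} for intermediate logics, \cite{HW} for covering dimension, and \cite{Survey} for extension theory. Each compactum is given a metric. A space is \emph{crowded} if it has no isolated points.

\subsection{Frames and stratifications}\label{ss:frames}
A \emph{frame} is a poset in which every principal upper set $\up x$ is finite. Its open sets are its upper sets, and they form the Heyting algebra $\Up F$. Taking preimages under a continuous open map is a homomorphism of Heyting algebras. Between frames, the continuous open maps are the \emph{p-morphisms}. We use Jankov's lemma \cite[Chapter 9]{CZ} in the following form.

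\begin{lem}\label{l:jankov}
Suppose that a finite frame $F$ validates every formula valid in a class $\mathcal C$ of frames. For each $z\in F$ there are $E\in\mathcal C$, $e\in E$ and a p-morphism from $\up e$ onto $\up z$.
\end{lem}

A \emph{stratification} of $X$ is a finite partition into non-empty locally closed sets, the \emph{strata}, such that the closure of each stratum is a union of strata. Order the strata by $s\leq s'$ if $s\seq\cl s'$. The map $q$ sending a point to its stratum is then continuous and open. Each finite subalgebra $A$ of $\Op(X)$ determines a stratification, with poset $\Spec A$, whose open unions of strata are the members of $A$. An inclusion $A\seq A'$ induces a p-morphism $\Spec A'\to\Spec A$.

\subsection{Colourings and types}\label{ss:types}
A \emph{colouring} of a frame is a function from its maximal points to a finite set. The \emph{colours of} a point are the colours of the maximal points above it. For each colour $\gamma$, interpret a variable as the set of points that do not have the colour $\gamma$. The \emph{type} of a point is the set of formul\ae\ true there. Colourings pull back along p-morphisms, and this preserves types.

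Two points of the same type have the same set of types above them. Indeed, on the disjoint union of their principal upper sets, the map sending a point to its type is the p-morphism dual to the subalgebra generated by the variables.

\subsection{Compacta: extension theory}
A \emph{complex} is a non-empty countable CW complex. A continuous map from a compactum to a complex has its image in a finite subcomplex.

\begin{lem}\label{l:ext}
Let $X$ be a compactum and $M$ a complex.
\begin{enumerate}[label={\rm(\arabic*)}]
\item A map from a closed subset of $X$ to $M$ extends over a neighbourhood, and whether it extends over $X$ depends only on its homotopy class. The property $X\ext M$ depends only on the homotopy type of $M$, passes to closed subspaces, and holds if $\dim X\leq0$.
\item \textup{(Sum theorem.)} If $X$ is a countable union of closed sets $X_i$ with $X_i\ext M$, then $X\ext M$.
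\item If $X\ext\Sigma M$, each map from a closed set $A\seq X$ to $M$ extends over $X\setminus D$, for some compact $D\seq X\setminus A$ with $\dim D\leq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Items (1) and (2) are standard. Item (3) is the generalised Eilenberg--Borsuk theorem \cite{Intersection,DD} for the join $M*S^0=\Sigma M$.
\end{proof}

\begin{lem}\label{l:susp}
Let $X$ be a compactum and $M$ a complex. Suppose that for all disjoint closed $A_0,A_1\seq X$ there are closed sets $X_0,X_1$ covering $X$, with $X_i\cap A_i=\emptyset$ and $(X_0\cap X_1)\ext M$. Then $X\ext\Sigma M$.
\end{lem}
\begin{proof}
Given $\varphi\colon A\to\Sigma M$, let $A_0,A_1$ be the preimages of the two poles. The complement of the poles is $M\times\R$, so $\varphi$ extends from $A\cap X_0\cap X_1$ over $X_0\cap X_1$ avoiding both. All values so far lie in $\Sigma M'$ for some finite $M'\neq\emptyset$. The complement of the $i$th pole in $\Sigma M'$ is an absolute retract, so we can extend over each $X_i$.
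\end{proof}

\subsection{Compacta: typical maps}
We need a variant of the Baire category method in which finitely many values can be fixed at each step. Let $X$ be a compactum. A \emph{box} in $C(X,\R^d)$ is a set
\[
\{\theta\mid \|\theta-\theta_0\|\leq\varepsilon,\ \theta=\theta_0\text{ on }N\},
\]
where $\varepsilon>0$ and $N\seq X$ is finite. A set of maps is \emph{large} if every box contains a box lying in that set. A property is \emph{typical} if it holds on a countable intersection of large sets. A nested sequence of boxes with radii tending to $0$ has a common point. Hence every box contains a map having countably many prescribed typical properties.

\begin{lem}\label{l:typical}
Let $s$ be a crowded subspace of $X$, and let $W\seq\R^d$. For a typical $\theta$, the set $s\cap\theta^{-1}[W]$ is crowded and its closure is $\cl s\cap\theta^{-1}[\cl W]$.
\end{lem}
\begin{proof}
Let $V,V'$ belong to a countable base of $X$, with $\cl V\seq V'$. It suffices to show that the following condition defines a large set: either $\theta[\cl V\cap\cl s]$ misses $\cl W$, or $\theta$ sends two points of $V'\cap s$ into $W$.

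Consider a box. If the first alternative holds for its centre $\theta_0$, decrease $\varepsilon$. Otherwise pick $x\in\cl V\cap\cl s$ with $\theta_0(x)\in\cl W$. There are two points of $(V'\cap s)\setminus N$ as close to $x$ as we wish. Move their values into $W$ by a perturbation of norm less than $\varepsilon/2$ that vanishes on $N$. Add the two points to $N$ and halve $\varepsilon$.
\end{proof}

Call a stratification \emph{crowded} if all its strata are.

\begin{lem}[Cutting Lemma]\label{l:cut}
Let $\mathcal S$ be a crowded stratification of a compactum $X$, and let $A_0,A_1$ be disjoint closed sets. Let finitely many pairs $(Z,M)$ be given, with $Z\seq X$ closed, $M$ a complex, and $Z\ext\Sigma M$. There is a continuous $\theta\colon X\to\R$, negative on $A_0$ and positive on $A_1$, such that:
\begin{enumerate}[label={\rm(\arabic*)}]
\item dividing the strata of $\mathcal S$ according to whether $\theta<0$, $\theta=0$ or $\theta>0$ gives a crowded stratification;
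\item $\theta^{-1}(0)$ is nowhere dense;
\item $(Z\cap\theta^{-1}(0))\ext M$ for each given pair.
\end{enumerate}
\end{lem}
\begin{proof}
The signs on $A_0$ and $A_1$ are correct throughout some box. Items (1) and (2) are typical by Lemma \ref{l:typical}, applied to each stratum and to the sets $(-\infty,0)$, $\{0\}$ and $(0,\infty)$.

For (3), fix a countable family of closed subsets of $Z$ that contains arbitrarily small neighbourhoods of every closed subset. For each member $A$, choose representatives $\varphi\colon A\to M$ of the countably many homotopy classes. By Lemma \ref{l:ext}(1), it suffices that each $\varphi$ extend over $A\cup(Z\cap\theta^{-1}(0))$. We show that this condition defines a large set.

Given a box, extend $\varphi$ over $A\cup(Z\cap N)$. By Lemma \ref{l:ext}(3) it then extends over $Z\setminus D$, where $D$ is compact, $\dim D\leq0$ and $D\cap N=\emptyset$. On $D$, approximate $\theta_0$ by a locally constant function without zeros. Tietze's theorem gives a small perturbation of $\theta_0$ that is unchanged on $N$ and has no zero on $D$. The same is true of all maps in a small box around it.
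\end{proof}

\section{Covering dimension and bounded depth}\label{s:dim}

In this section we extend the dimension theorem of \cite{BMMP} to all compacta.

\begin{thm}\label{t:dim}
For a compactum $X$ and $d\in\N$, the following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\dim X\leq d$.
\item $X$ admits every logic admitted by some polyhedron of dimension $d$.
\item $X$ admits the logic axiomatised by $\BD_d$.
\end{enumerate}
\end{thm}

Note that every tame base of a separable metric space contains a countable tame base.

\begin{lem}\label{l:pull}
Let $B$ be a tame base of a metric space $Y$. Let $r\colon X\to Y$ be a continuous map from a compactum, with totally disconnected fibres, such that $r^{-1}\colon B\to\Op(X)$ is a Heyting homomorphism. Then $X$ admits the logic of $B$.
\end{lem}
\begin{proof}
Let $B'$ consist of the open sets that agree, near each point of $X$, with some $r^{-1}[W]$, $W\in B$. The Heyting operations are local, so $B'$ is a subalgebra. By compactness, each finitely generated subalgebra of $B'$ embeds in a finite product of quotients of finite subalgebras of $B$. Thus $B'$ is locally finite and validates the logic of $B$.

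A point $x$ has arbitrarily small open neighbourhoods $V$ whose boundary misses the fibre through $x$. Choose $W\in B$ with $r(x)\in W$ and $\cl W\cap r[\partial V]=\emptyset$. Then $V\cap r^{-1}[W]\in B'$, so $B'$ is a base.
\end{proof}

\begin{lem}\label{l:kernel}
If the perfect kernel $X'$ of a compactum $X$ is empty or admits $L$, then $X$ admits $L$.
\end{lem}
\begin{proof}
If $X'=\emptyset$, then $X$ is countable and its clopen sets form a tame base. Otherwise let $B$ be a countable tame base of $X'$ validating $L$. The countable, locally compact space $X\setminus X'$ is a disjoint union of compact open sets $X_i$ of diameter at most $\dist(X_i,X')$. By Baire's theorem we can pick $y_i\in X'$, within $2\dist(X_i,X')$ of $X_i$, lying on the boundary of no member of $B$.

Sending $X_i$ to $y_i$ defines a continuous retraction $r\colon X\to X'$ with countable fibres. For $U,U'\in B$, a point $y_i$ lies in $\cl(U\setminus U')$ only if it lies in $U\setminus U'$. Hence $r^{-1}[\cl(U\setminus U')]=\cl r^{-1}[U\setminus U']$. Since $U\to U'$ is the complement of $\cl(U\setminus U')$, Lemma \ref{l:pull} applies.
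\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}]
(i) $\Rightarrow$ (ii) \ By Lemma \ref{l:kernel} we may assume that $X$ is crowded. Suppose that a polyhedron of dimension $d$ admits $L$. Restriction to an open $d$-simplex gives a countable tame base $B$ of $\R^d$ validating $L$. By Lemma \ref{l:typical}, $\theta^{-1}$ is a homomorphism on $B$ for a typical $\theta\colon X\to\R^d$. By Lemma \ref{l:pull}, it remains to show that a typical $\theta$ has totally disconnected fibres.

Fix $\delta>0$. Consider the maps each of whose fibres is covered by finitely many disjoint open sets of diameter less than $\delta$. By compactness they form an open set, and we claim that it is large. Given a box, take a fine finite open cover of $X$ in which each point lies in at most $d+1$ members, and each point of $N$ in only one. Map $X$ to the nerve by a partition of unity. Then map the nerve affinely to $\R^d$, sending each vertex close to the values of $\theta_0$ on the corresponding set. Send the vertex that belongs to $x\in N$ to $\theta_0(x)$. No simplex has two of these special vertices, so general position makes the second map injective on each simplex. The composite has fibres as required, and a small box around it lies in the given box.

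\smallskip\noindent
(ii) $\Rightarrow$ (iii) \ By \cite{BMMP}, $\Subo{[0,1]^d}$ is a tame base validating $\BD_d$.

\smallskip\noindent
(iii) $\Rightarrow$ (i) \ Assign members $U_0,\dots,U_d$ of the base to the variables. Let $C_{-1}\df X$, and let $C_j$ be the complement of the value of $\BD_j$. Then $C_j=\cl(U_j\cap C_{j-1})\setminus U_j$ is the boundary of $U_j\cap C_{j-1}$ in $C_{j-1}$. Since $C_d$ is always empty, downward induction shows that $C_j$ always has small inductive dimension at most $d-j-1$. Take $j=-1$.
\end{proof}

\section{The frames of a complex}\label{s:frames}

Fix a complex $K$. Up to homotopy equivalence, $K$ is a countable simplicial complex. After attaching a ray, we may take its vertex set to be $\N$. We identify a simplex with its non-empty set of vertices.

\subsection{The ladder}
Let $Q$ be the frame with points $q_i^n$ and $t_i^n$, for $n\in\N$ and $i\in\{1,2,3\}$, whose order is generated by
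\[
q_i^{n+1}<q_j^n\quad(j\neq i),\qquad t_i^n<q_i^{n+1},\qquad t_i^n<q_i^{n+2}.
\]
Permutations of $\{1,2,3\}$ act on $Q$. The maximal points are the $q_i^0$. We call the $q_i^1$ \emph{edges} and the $t_i^n$ \emph{tags}. Tags are minimal. Every point other than the maximal points and the edges lies below at least two edges.

\begin{lem}\label{l:ladder}
If the maximal points of $Q$ get distinct colours, then distinct points of $Q$ have distinct types.
\end{lem}
\begin{proof}
Count the points of the rung $\{q^n_1,q^n_2,q^n_3\}$ above a given point, starting from the largest $n$ for which there are any. For $q_i^m$ the counts are $1,2,3,3,\dots$, and for $t_i^m$ they are $1,3,3,\dots$. So the sets $U_i^n\df Q\setminus\down q_i^n$ separate points. Moreover, if $\{i,j,l\}=\{1,2,3\}$, then $q_i^{n+1}$ is the only point below $q_j^n$ and $q_l^n$ but not below $q_i^n$. Hence $U_i^{n+1}=U_i^n\to(U_j^n\cup U_l^n)$, and each $U_i^n$ is the value of a formula.
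\end{proof}

\begin{defn}[Reading]
Let $x$ be a point of a frame with a colouring $h$. Its \emph{reading} $R_h(x)$ is the set of pairs $(n,\gamma)$ such that some $y\geq x$ has the type of $t_1^n$, for a colouring of $Q$ by three distinct colours in which $q_1^0$ gets $\gamma$.
\end{defn}

By Subsection \ref{ss:types}, the reading of a point depends only on its type.

\subsection{Records}
Write $2^k$ for the set of binary words of length $k$. For $\ell\leq k$, write $\alpha\rs\ell$ for the initial segment of length $\ell$ of $\alpha\in2^k$, and $T\rs\ell$ for $\{\alpha\rs\ell\mid\alpha\in T\}$. An \emph{anchor} of $T\seq2^k$ is a word in $T\rs\ell$, for some $\ell$ such that $T\rs\ell$ has at least three elements.

\begin{defn}[Record]
A \emph{record of level $k$} is a triple $\rho=(T,S,\lambda)$ consisting of:
\begin{enumerate}
\item a set $T\seq2^k$ with at least three elements;
\item a non-empty set $S(a)\seq T$ for each anchor $a$ of $T$;
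\item a simplex $\lambda(a,f)$ of $K$ for each anchor $a$ of $T$ and each $f\colon T\to\{0,\dots,k\}$, such that $\lambda(a,f)\seq f[T]$ whenever $f[T]$ is a simplex.
\end{enumerate}
Records of level $k$ are partially ordered by putting $(T,S,\lambda)\preccurlyeq(T',S',\lambda')$ if $T'\seq T$ and
\[
S(a)\seq S'(a),\qquad \lambda'(a,f|_{T'})\seq\lambda(a,f)
\]
for all anchors $a$ of $T'$ and all $f\colon T\to\{0,\dots,k\}$.
\end{defn}

Informally, $T$ lists the regions that meet at a point, and $S(a)$ lists some that persist nearby. The simplex $\lambda(a,f)$ locates the value at that point of a solution to the extension problem posed by $f$.

If $T\rs\ell$ has at least three elements, we obtain a record $\rho\rs\ell$ of level $\ell$. Its entries are $T\rs\ell$, the sets $S(a)\rs\ell$, and the simplices $\lambda(a,\alpha\mapsto f(\alpha\rs\ell))$ for $f\colon T\rs\ell\to\{0,\dots,\ell\}$. This operation is monotone where it is defined.

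There are countably many records. Fix an injection $(w,\rho)\mapsto\langle w,\rho\rangle\in\N$ on the pairs consisting of a word and a record.

\subsection{The logic $L_K$}
Let $Q_k$ be the following frame. Start with the subsets of $2^k$ having one or two elements, ordered by reverse inclusion. For each three-element set $A\seq2^k$, attach a copy $Q_A$ of $Q$, identifying its maximal points and edges with the corresponding subsets of $A$. The tags of $Q_A$ are written $t^n_{A,\alpha}$, for $\alpha\in A$. We identify the maximal points of $Q_k$ with words. Let $\ell(A)$ be the least $\ell$ such that $A\rs\ell$ has three elements.

\begin{defn}[$K$-frame]\label{d:frame}
Let $H$ be a finite poset, with a monotone map $p\mapsto\rho_p=(T_p,S_p,\lambda_p)$ to the records of level $k$. The associated \emph{$K$-frame of level $k$} is the disjoint union of $H$ and $Q_k$. Its order is generated by their orders and by placing each $p\in H$ below:
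\begin{enumerate}
\item the subsets of $T_p$ with one or two elements;
\item the tags $t^n_{A,\alpha}$ with $\alpha\in A\seq T_p$ and $n=\langle\alpha\rs\ell(A),\,\rho_p\rs\ell(A)\rangle$.
\end{enumerate}
The logic $L_K$ is the set of formul\ae\ valid in all $K$-frames.
\end{defn}

Principal upper sets of $K$-frames are finite, so $L_K$ has the finite model property. The maximal points above $p$ are the words in $T_p$. The next lemma says that, however these are coloured, the relevant part of the record can be recovered as long as three colours are used.

\begin{lem}[Decoding Lemma]\label{l:decode}
Let $e$ be a point of a $K$-frame of level $k$, and let $h$ be a colouring of $\up e$ that takes at least three values.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $e\in H$ if, and only if, $R_h(e)$ has more than one element.
\item Suppose that $e\in H$. Let $\ell$ be least such that $h$ factors through a function $\bar h$ on $T_e\rs\ell$. Then $\ell$, $\rho_e\rs\ell$ and $\bar h$ are determined by the set $R_h(e)$ alone.
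\end{enumerate}
\end{lem}
\begin{proof}
Call a three-element set of words \emph{rainbow} if $h$ is injective on it. If $e\notin H$, then $e$ lies in $Q_A$ for a rainbow $A$. By Lemma \ref{l:ladder} and the minimality of tags, $R_h(e)$ has at most one element. If $e\in H$, then $T_e$ contains a rainbow set, and its three tags contribute three different pairs. This proves (1). It also shows that no point of $H$ has the type of a tag with three colours. Hence, for $e\in H$, Lemma \ref{l:ladder} gives
\[
R_h(e)=\bigl\{\bigl(\langle\alpha\rs\ell(A),\rho_p\rs\ell(A)\rangle,\,h(\alpha)\bigr)\bigm| e\leq p\in H,\ \alpha\in A\seq T_p,\ A\text{ rainbow}\bigr\}.
\]

Any two words of $T_e$ with different colours lie in a rainbow subset of $T_e$. Therefore $\ell$ is the largest $\ell(A)$ for rainbow $A\seq T_e$, which is the largest length of a word occurring in $R_h(e)$. By monotonicity, $\rho_e\rs\ell$ is the least record of level $\ell$ occurring in $R_h(e)$.

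Finally, let $\alpha\in T_e$. Some initial segment of $\alpha\rs\ell$ occurs in $R_h(e)$. Let $w$ be the longest, and suppose that it occurs with the colour $\gamma$. Then some $\beta\in T_e$ extends $w$ and has colour $\gamma$. If $\gamma\neq h(\alpha)$, take a rainbow $A\seq T_e$ containing $\alpha$ and $\beta$. Then $\alpha\rs\ell(A)$ occurs in $R_h(e)$ and is longer than $w$, a contradiction. So $\bar h(\alpha\rs\ell)=\gamma$.
\end{proof}

\section{From tame bases to extensions of maps}\label{s:sound}

We now prove the first half of the Theorem.

\begin{thm}\label{t:sound}
If a compactum $X$ admits $L_K$, then $X\ext\Sigma^2K$.
\end{thm}

Fix a tame base $B$ of $X$ validating $L_K$. A \emph{colouring of $X$} is a colouring of the stratification $q\colon X\to\Spec A$ given by a finite subalgebra $A\seq B$. We identify it with its pull-backs to larger finite subalgebras of $B$, and say that these \emph{carry} it. By local finiteness, two colourings $g,h$ combine into a colouring $(g,h)$. We say that $h$ \emph{refines} $g$ if $g$ is a function of $h$.

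Write $h[x]$ and $R_h(x)$ for the set of colours and the reading of $q(x)$. Neither depends on the subalgebra that carries $h$. The set $\{x\mid\gamma\in h[x]\}$ is the closure of the union of the maximal strata of colour $\gamma$. For every finite open cover $(O_\gamma)$ of $X$ there is a colouring $h$ such that
\begin{equation}\label{eq:subord}
\gamma\in h[x]\ \text{ implies }\ x\in O_\gamma.
\end{equation}
Indeed, cover $X$ by finitely many members of $B$, each with closure in some $O_\gamma$. In the stratification they generate, colour each maximal stratum according to one of these members that contains it.

A \emph{lift} of $x$, for a colouring $h$, is a point $e$ of a $K$-frame together with a p-morphism from $\up e$ onto $\up q(x)$, where $q$ carries $h$. We colour $\up e$ by pulling back, so that $R_h(e)=R_h(x)$. Lifts exist by Lemma \ref{l:jankov}. Since $q$ is continuous, if $e$ is a lift of $x$ then every $x'$ near $x$ has a lift $e'\geq e$, obtained by restricting the p-morphism.

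\begin{lem}\label{l:triple}
For each colouring $g$ of $X$ by three colours, $\{x\mid g[x]\text{ has three elements}\}\ext K$.
\end{lem}
\begin{proof}
This set is a finite union of strata, each a countable union of compact sets. By the sum theorem, it suffices to prove $C\ext K$ for a compact subset $C$ of one such stratum. The type of a point under $g$ is constant on $C$.

Suppose first that $R_g$ has at most one element on $C$. Take any stratification $q$ that carries $g$. Let $x'\in C$ be near $x\in C$, with lifts $e\leq e'$. By the Decoding Lemma, both lifts lie in one $Q_A$, with $g$ injective on $A$. They have the same type, so $e=e'$ by Lemma \ref{l:ladder}, and $q(x)=q(x')$. Thus every member of $B$ meets $C$ in a relatively clopen set. Hence $\dim C\leq0$, and we are done.

Suppose now that $R_g$ has more than one element on $C$. By the Decoding Lemma, every lift $e$ of a point of $C$ lies in $H$. The level $\ell$ and the set $T_e\rs\ell$ decoded from $R_g$ are the same for all these lifts. Fix a word $a$ in that set. It is an anchor of every $T_e$, and of the set decoded from any colouring that refines $g$.

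\smallskip\noindent\emph{Step 1: points where few colours persist.}
For $h$ refining $g$ and $x\in C$ with lift $e$, set
\[
\sigma_h(x)\df h[S_e(a)].
\]
This is a non-empty subset of $h[x]$. By the Decoding Lemma it does not depend on the lift. Two properties follow at once.
\begin{enumerate}[label=(\alph*)]
\item $\sigma_h(x)\seq\sigma_h(x')$ for all $x'\in C$ near $x$.
\item If $h'$ refines $h$, then $\sigma_h(x)$ is the image of $\sigma_{h'}(x)$.
\end{enumerate}
Let $N_r$ be the set of $x\in C$ such that $|\sigma_h(x)|\leq r$ for all $h$ refining $g$. It is closed by (a), and $N_0=\emptyset$. We claim that $\dim N_r\leq0$.

The set $N_r\setminus N_{r-1}$ is covered by the sets $O_h\df\{x\in N_r\mid|\sigma_h(x)|=r\}$, which are open in $N_r$. Let $u$ be a colouring by $\{0,1\}$. On $O_h$, the set $\sigma_{(h,u)}(x)$ has exactly $r$ elements by (b), so it is locally constant by (a). The points where all its elements have second coordinate $0$ therefore form a clopen subset of $O_h$. This subset contains the points with $u[x]=\{0\}$ and omits those with $u[x]=\{1\}$. By \eqref{eq:subord}, such clopen sets form a base of $O_h$. The claim follows by induction on $r$ and the sum theorem for $S^0$.

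\smallskip\noindent\emph{Step 2: reading off an extension.}
Let $A\seq C$ be closed, and let $\varphi\colon A\to K$ be continuous, with barycentric coordinates $\varphi_v$. Choose $m$ such that $\varphi_v=0$ for $v>m$, and put $r\df2^m$. The open sets
\[
O_v\df X\setminus\{x\in A\mid\varphi_v(x)=0\}\qquad(v\leq m)
\]
cover $X$. Partition $N_r$ into compact sets $N^v\seq O_v$, and remove from each $O_v$ the sets $N^w$ with $w\neq v$. By \eqref{eq:subord} we obtain a colouring $f$ by $\{0,\dots,m\}$ with two properties. For $x\in A$, the set $f[x]$ is a face of the carrier of $\varphi(x)$. For $x\in N_r$, it is a singleton.

The compact set $D\df\{x\in C\mid|f[x]|\geq2\}$ misses $N_r$. By (a), (b) and compactness, there is one $h$ refining $(g,f)$ with $|\sigma_h(x)|>2^m$ for all $x\in D$. At such a point, the level decoded from $R_h(x)$ exceeds $m$. For a lift $e$ of $x\in D$, the Decoding Lemma therefore shows that
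\[
\kappa(x)\df\lambda_e(a,f|_{T_e})
\]
is defined and depends only on $R_h(x)$. For $x\in C\setminus D$, put $\kappa(x)\df f[x]$. Thus $\kappa$ takes finitely many values, all of them simplices. For $x\in A$ we have $\kappa(x)\seq f[x]$.

We claim that $\kappa(x')\seq\kappa(x)$ for all $x'\in C$ near $x$. This is clear if $x\notin D$. If $x\in D$, take lifts $e\leq e'$. Then $\kappa(x')=\lambda_{e'}(a,f|_{T_{e'}})$. This holds even if $x'\notin D$, since $f[T_{e'}]$ is then a single vertex. The claim follows from $\rho_e\preccurlyeq\rho_{e'}$.

The sets $\{x\in C\mid v\in\kappa(x)\}$ thus form a finite closed cover of $C$ whose nerve lies in $K$. Enlarge them to open subsets of $C$ with the same nerve, so that the $v$th set meets $A$ only where $\varphi_v>0$. A subordinate partition of unity is a map $\varphi'\colon C\to K$. For $x\in A$, the point $\varphi'(x)$ lies in the carrier of $\varphi(x)$. Hence $\varphi'|_A$ is homotopic to $\varphi$, and $\varphi$ extends over $C$.
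\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sound}]
For a colouring $u$ by $\{0,1\}$, put $Z_u\df\{x\mid u[x]=\{0,1\}\}$. By \eqref{eq:subord} and Lemma \ref{l:susp}, it suffices to show that $Z_u\ext\Sigma K$.

Given disjoint closed $A_0,A_1\seq Z_u$, choose a colouring $u'$ by $\{0,1\}$ with $i\notin u'[x]$ for $x\in A_i$. Let $g$ agree with $u'$ where $u=0$, and take the value $2$ where $u=1$. The closed sets $X_i\df\{x\in Z_u\mid i\in g[x]\}$, for $i=0,1$, cover $Z_u$, and $X_i$ misses $A_i$. Their intersection is the set in Lemma \ref{l:triple}. Now apply Lemma \ref{l:susp} again.
\end{proof}

\section{From extensions of maps to tame bases}\label{s:complete}

This section proves the converse for crowded spaces.

\begin{thm}\label{t:complete}
If $X$ is a non-empty crowded compactum and $X\ext\Sigma^2K$, then $X$ admits $L_K$.
\end{thm}

We shall construct compatible continuous open maps from $X$ to a tower of $K$-frames. Two lemmas prepare the way.

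\subsection{Thickenings}
For continuous maps $\chi,\psi$ from $X$ to a frame, write $\chi\ll\psi$ if each $x$ has a neighbourhood on which $\chi\leq\psi(x)$.

\begin{lem}\label{l:thick}
Let $\psi$ be a continuous map from $X$ to a frame, with finite image. For each value $e$, let $O_e$ be an open set containing $\psi^{-1}[\down e]$. There is a continuous $\chi\ll\psi$, with values in $\psi[X]$, such that $x\in O_{\chi(x)}$ for all $x$.
\end{lem}
\begin{proof}
List the values as $e_1,\dots,e_m$, so that $e_i<e_j$ implies $i<j$. Put $C_i\df\psi^{-1}[\down e_i]$. If $i<j$ and $e_i\not\leq e_j$, then $C_i\cap C_j\seq\bigcup_{l<i}C_l$.

Choose $\delta_1\geq\delta_2\geq\dots>0$ successively, writing $N_i$ for the closed $\delta_i$-neighbourhood of $C_i$. By compactness we can arrange that $N_i\seq O_{e_i}$ and that, for each $j$ as above, the closed $\delta_i$-neighbourhoods of $C_i$ and $C_j$ meet only within $\bigcup_{l<i}N_l$. Let $\chi(x)\df e_i$ for the least $i$ with $x\in N_i$. Then $\chi\leq e_j$ on $N_j$, so $\chi\ll\psi$. The preimage of a lower set is the union of the $N_j$ with $e_j$ in that set, so $\chi$ is continuous.
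\end{proof}

\subsection{Coherent extensions}

\begin{lem}\label{l:coherent}
Let $J$ be a compactum with $J\ext K$, and let $j\in\N$. For $n\geq j$ and $x\in J$, let $S^n(x)\seq2^n$ be non-empty, with $S^{n+1}(x)\rs n=S^n(x)$. Suppose that $J_\Phi\df\{x\mid S^n(x)\seq\Phi\}$ is closed for each $\Phi\seq2^n$. Then there are continuous maps $\Lambda_f\colon J_\Phi\to K$, for all non-empty $\Phi\seq2^n$ and all $f\colon\Phi\to\N$, such that:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\Lambda_f$ extends $\Lambda_{f|_\Psi}$ whenever $\emptyset\neq\Psi\seq\Phi$;
\item if $f$ factors through $f'\colon\Phi\rs\ell\to\N$, with $\ell\geq j$, then $\Lambda_f=\Lambda_{f'}$ on $J_\Phi$;
\item if $f[\Phi]$ is a simplex, then $\Lambda_f$ takes its values in that simplex.
\end{enumerate}
The maps can be chosen level by level, using only $S^j,\dots,S^n$ at level $n$.
\end{lem}
\begin{proof}
Use induction on $n$, and within each level on the size of $\Phi$. If $n>j$ and $f$ factors through $f'$ on $\Phi\rs(n-1)$, let $\Lambda_f$ be the restriction of $\Lambda_{f'}$. The restrictions of $f$ factor as well, so (1)--(3) are inherited.

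Otherwise, consider the maps $\Lambda_{f|_\Psi}$ for the non-empty proper subsets $\Psi$ of $\Phi$. They agree on overlaps, because $J_\Psi\cap J_{\Psi'}=J_{\Psi\cap\Psi'}$. Extend their union over $J_\Phi$. Use Tietze's theorem if $f[\Phi]$ is a simplex, and $J\ext K$ if it is not.
\end{proof}

\subsection{The tower of frames}
Fix a countable base $V_0,V_1,\dots$ of $X$. Enumerate the pairs $(\cl V_i,X\setminus V_j)$ with $\cl V_i\seq V_j$ as $(A_0^n,A_1^n)$, for $n\geq1$.

\begin{construction}
At stage $n$ we shall have the following data.
\begin{enumerate}[label=(C\arabic*)]
\item A closed cover $(C_\alpha)_{\alpha\in2^n}$ of $X$. Put $T_n(x)\df\{\alpha\mid x\in C_\alpha\}$, and let $Z_n$ and $Y_n$ be the closed sets where $T_n(x)$ has at least two and at least three elements, respectively. The set $Z_n$ is nowhere dense, $Z_n\ext\Sigma K$, and $Y_n\ext K$.
\item A record $\rho_n(x)$ of level $n$, with first entry $T_n(x)$, for each $x\in Y_n$.
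\item A crowded stratification on whose strata $T_n$ and $\rho_n$ are constant. On the poset $H_n$ of strata contained in $Y_n$, the map $\rho_n$ is monotone.
\item A finite set $W_n$ of \emph{witnesses}. Each witness $x\notin Y_n$ lies outside $Z_n$ and carries a \emph{mark}, which is a point of $Q_n$ below or equal to $T_n(x)$.
\end{enumerate}
Let $E_n$ be the $K$-frame associated with $H_n$. Define $\psi_n\colon X\to E_n$ by sending a point of $Y_n$ to its stratum, a marked witness to its mark, and any other point $x$ to $T_n(x)$. This map is continuous and has finite image. The last datum is:
\begin{enumerate}[label=(C\arabic*),start=5]
\item A continuous map $\chi_n\ll\psi_n$ with finite image, equal to $\psi_n$ on $W_n$. Each $x$ is within $2^{-n}$ of a point $x'$ with $\psi_n(x')\leq\chi_n(x)$.
\end{enumerate}
At stage $0$ the cover and the stratification are trivial, $W_0=\emptyset$, and $\chi_0=\psi_0$. We pass from $n$ to $n+1$ in five steps. Each use of the Cutting Lemma refines the current stratification.

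\smallskip\noindent\emph{Step 1: new witnesses.}
Consider the finitely many pairs $(i,e)$ such that $i\leq n$ and $e\geq\psi_n(x)$ for some $x\in V_i$. For each pair we add a witness in $V_i$ with value $e$. If $e\in H_n$, then $x\in\cl e$, and we take a point of $e\cap V_i$.

Suppose that $e\in Q_n$. Choose a non-empty open set $O\seq V_i\setminus(Z_n\cup W_n)$ near $x$, on which $T_n$ has a constant value $\{\alpha\}$ and
\[
\chi_n\leq\psi_n(x)\leq\{\alpha\}.
\]
This is possible because $Z_n$ is nowhere dense and $X$ is crowded. The sets $O$ for different pairs can be taken disjoint. Choose a word $\beta$ above $e$. By the shape of $E_n$, the words $\alpha$ and $\beta$ are joined by a path of at most two edges, all lying above $\psi_n(x)$.

If the path is not empty, let $\{\alpha,\alpha'\}$ be its first edge. The Cutting Lemma gives $\theta$ that is negative off $O$ and positive somewhere, with $\theta^{-1}(0)\ext\Sigma K$. Replace $C_\alpha$ by $C_\alpha\cap\{\theta\leq0\}$, and $C_{\alpha'}$ by $C_{\alpha'}\cup\{\theta\geq0\}$. Repeat inside $\{\theta>0\}$ for the second edge, if there is one. Now $O$ contains a non-empty open set that meets only $C_\beta$. Make one of its points a witness, with mark $e$.

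Use stars for the modified data. Conditions (C1)--(C4) persist, and the set $Y_n$ and the data on it are unchanged. We keep the frame $E_n$, and define $\psi_n^*\colon X\to E_n$ as before. It differs from $\psi_n$ only on the sets $O$, where its values lie above the corresponding $\psi_n(x)$. Hence $\chi_n\ll\psi_n^*$.

\smallskip\noindent\emph{Step 2: a new digit.}
Write $A_i$ for $A_i^{n+1}$. By the Cutting Lemma, choose $\theta$ that is negative on $A_0$, positive on $A_1$ and non-zero at all witnesses, with
\[
\theta^{-1}(0)\ext\Sigma K,\qquad (Z_n^*\cap\theta^{-1}(0))\ext K.
\]
Put $X_0\df\{\theta\leq0\}$ and $X_1\df\{\theta\geq0\}$. Two further cuts give open sets $U_i\supseteq X_i$ that are unions of strata, with $\cl U_i\cap A_{1-i}=\emptyset$. Define
\[
C_{\alpha i}\df C_\alpha^*\cap\bigl(X_i\cup(Y_n\cap\cl U_i)\bigr),\qquad I_{n+1}(x)\df\{i\mid x\in U_i\}.
\]
Then $T_{n+1}(x)\rs n=T_n^*(x)$, and
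\[
Z_{n+1}=Z_n^*\cup\theta^{-1}(0),\qquad Y_{n+1}=Y_n\cup(Z_n^*\cap\theta^{-1}(0)).
\]
So (C1) holds by the sum theorem. Put $W_{n+1}\df W_n^*$. A marked witness lies in exactly one $X_i$. Transport its mark by the embedding $Q_n\to Q_{n+1}$ that appends $i$ to every word. This gives (C4).

By induction we also have the following, for $j\leq n+1$. The set $T_{n+1}(x)\rs j$ has at least three elements exactly when $x\in Y_j$, and it then equals $T_j(x)$.

\smallskip\noindent\emph{Step 3: records.}
For a word $a$ of length $j\leq n+1$, put $J^a\df\{x\in Y_j\mid a\in T_j(x)\}$. This closed set consists of the points $x$ such that $a$ is an anchor of $T_{n+1}(x)$. For $x\in J^a$ and $j\leq k\leq n+1$, put
\[
S^k_a(x)\df\{a\}\times I_{j+1}(x)\times\dots\times I_k(x)\ \seq\ T_k(x).
\]
Since the sets $U_i$ are open, $S^k_a(x)\seq S^k_a(x')$ for all $x'\in J^a$ near $x$. As $J^a\ext K$, we can continue up to level $n+1$ the choice of the maps $\Lambda^a_f$ of Lemma \ref{l:coherent}.

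We turn these maps into simplices. Given $f\colon\Phi\to\N$, let $\ell\geq j$ be least such that $f$ factors through a function $f^\flat$ on $\Phi\rs\ell$. Let $\rk f$ be $\ell$ plus the size of $\Phi\rs\ell$. If $f'$ is a restriction of $f$, then neither summand is larger for $f'$, so
\begin{equation}\label{eq:rank}
\text{either }(f')^\flat=f^\flat\quad\text{or}\quad\rk f'<\rk f.
\end{equation}
Let $\mu^a_{f,v}$ be the $v$th barycentric coordinate of $\Lambda^a_f$ divided by its largest coordinate. For $f=f^\flat$, the Cutting Lemma gives a closed union of strata $D^a_{f,v}$ such that, on the domain of $\Lambda^a_f$,
\begin{equation}\label{eq:threshold}
\mu^a_{f,v}(x)\geq2^{-\rk f}\ \Longrightarrow\ x\in D^a_{f,v}\ \Longrightarrow\ \mu^a_{f,v}(x)>2^{-\rk f-1}.
\end{equation}
Take $D^a_{f,v}=\emptyset$ when $\mu^a_{f,v}$ vanishes identically, as it does for all but finitely many $v$. At this stage we choose these sets for the functions of level at most $n+1$ with values at most $n+1$, and we keep all earlier choices. This takes finitely many cuts.

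For $x\in Y_{n+1}$, define $\rho_{n+1}(x)=(T_{n+1}(x),S,\lambda)$ by
\[
S(a)\df S^{n+1}_a(x),\qquad\lambda(a,f)\df\{v\mid x\in D^a_{f^\flat,v}\}.
\]
By \eqref{eq:threshold} and Lemma \ref{l:coherent}(2), $\lambda(a,f)$ is a non-empty face of the carrier of $\Lambda^a_f(x)$. By Lemma \ref{l:coherent}(3) we therefore have a record. It is constant on strata, and
\begin{equation}\label{eq:restr}
\rho_{n+1}(x)\rs n=\rho_n(x)\qquad(x\in Y_n).
\end{equation}

To check monotonicity, let $x$ lie in the closure of a stratum $p\seq Y_{n+1}$ with record $(T',S',\lambda')$. Let $a$ be an anchor of $T'$. We have $T'\seq T_{n+1}(x)$ and $S(a)\seq S'(a)$. Given $f$, put $f'\df f|_{T'}$ and let $v\in\lambda'(a,f')$. In the first case of \eqref{eq:rank}, we get $v\in\lambda(a,f)$ because $D^a_{f^\flat,v}$ is closed. In the second case, Lemma \ref{l:coherent} and \eqref{eq:threshold} give
\[
\mu^a_{f,v}=\mu^a_{f',v}>2^{-\rk f'-1}\geq2^{-\rk f}\qquad\text{on }p.
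\]
By continuity $\mu^a_{f,v}(x)\geq2^{-\rk f}$, and again $v\in\lambda(a,f)$. This establishes (C2) and (C3).

\smallskip\noindent\emph{Step 4: the projection.}
Define $\pi\colon E_{n+1}\to E_n$ as follows. A stratum contained in $Y_n$ goes to the member of $H_n$ that contains it. If $A\rs n$ has three elements, $Q_A$ goes isomorphically to $Q_{A\rs n}$. Any other point goes to $T\rs n$, where $T$ is the set of words above it; this set $T\rs n$ has at most two elements.

The map $\pi$ is a p-morphism. This is immediate except at strata $p\seq Y_n$, so consider such a stratum. Since $T_p\rs n=T_{\pi(p)}$, the subsets in Definition \ref{d:frame}(1) for $p$ map onto those for $\pi(p)$. By \eqref{eq:restr}, the tags of $p$ with $\ell(A)\leq n$ map onto the tags of $\pi(p)$. Its other tags map to two-element subsets of $T_{\pi(p)}$, as do the strata above $p$ that are not contained in $Y_n$. Finally, the strata of $Y_n$ above $p$ map onto the members of $H_n$ above $\pi(p)$, because one stratification refines the other.

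By construction, $\pi\psi_{n+1}=\psi_n^*$.

\smallskip\noindent\emph{Step 5: thickening.}
Apply Lemma \ref{l:thick} to $\psi_{n+1}$. Choose the neighbourhood $O_e$ of $\psi_{n+1}^{-1}[\down e]$ so small that:
\begin{itemize}
\item it lies within $2^{-n-1}$ of that set, and contains no witness outside it;
\item $\chi_n\leq\pi(e)$ on $O_e$, which is possible because $\chi_n\ll\pi\psi_{n+1}$;
\item it misses $A_{1-i}$ if some word above $e$ ends in $i$, which is possible by Step 2.
\end{itemize}
The resulting map $\chi_{n+1}$ satisfies (C5) and $\chi_n\leq\pi\chi_{n+1}$. Moreover,
\begin{equation}\label{eq:sep}
\text{for }x\in A_i^{n+1},\text{ every word above }\chi_{n+1}(x)\text{ ends in }i.
\end{equation}
This completes the construction.\qed
\end{construction}

\begin{proof}[Proof of Theorem \ref{t:complete}]
Write $\pi^n_k\colon E_n\to E_k$ for the composite projection. For fixed $k$ and $x$, the sequence $\pi^n_k\chi_n(x)$ is non-decreasing in the finite set $\up\chi_k(x)$. Let $\omega_k(x)$ be its eventual value. The map $\omega_k\colon X\to E_k$ has finite image, and $\pi\omega_{k+1}=\omega_k$. It is continuous, because the preimage of an upper set is the union of its preimages under the maps $\pi^n_k\chi_n$.

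We show that $\omega_k$ is open. Let $x\in V_i$ and $e\geq\omega_k(x)$. For large $n\geq i,k$, condition (C5) gives $x'\in V_i$ with
\[
\pi^n_k\psi_n(x')\leq\pi^n_k\chi_n(x)\leq e.
\]
Since $\pi^n_k$ is a p-morphism, there is $e'\geq\psi_n(x')$ with $\pi^n_k(e')=e$. Step 1 provides a witness $y\in V_i$ with $\psi_n^*(y)=e'$. Later uses of Step 1 do not alter the value at a witness. Hence $\pi^m_k\chi_m(y)=\pi^m_k\psi_m(y)=e$ for all $m>n$, and $\omega_k(y)=e$. Thus $\omega_k[V_i]$ is an upper set.

It follows that $B_k\df\{\omega_k^{-1}[U]\mid U\in\Up E_k\}$ is a finite subalgebra of $\Op(X)$. As a homomorphic image of $\Up E_k$, it validates $L_K$. We have $B_k\seq B_{k+1}$, so $B\df\bigcup_kB_k$ is a locally finite subalgebra validating $L_K$.

Finally, for $k\geq1$, consider the points $x$ such that every word above $\omega_k(x)$ ends in $0$. They form a member of $B_k$. By \eqref{eq:sep} and $\chi_k\leq\omega_k$, this set contains $A_0^k$ and misses $A_1^k$. Hence $B$ is a base.
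\end{proof}

\section{Proof of Theorem}\label{s:main}

\begin{proof}[Proof of Theorem]
If $X$ admits $L_K$, then $X\ext\Sigma^2K$ by Theorem \ref{t:sound}. Conversely, suppose that $X\ext\Sigma^2K$. The same holds for the perfect kernel of $X$. By Theorem \ref{t:complete} the kernel is empty or admits $L_K$, and Lemma \ref{l:kernel} shows that $X$ admits $L_K$.
\end{proof}

\begin{proof}[Proof of Corollary]
By Bockstein's theorem, there is a countable group that defines the same dimension as $G$ on compacta \cite{Survey}. So we may assume that $G$ is countable. Following a free resolution of $G$, attach $(n-1)$-cells to a wedge of $(n-2)$-spheres. This gives a connected countable complex $K$ whose reduced homology is $G$ in degree $n-2$ and zero elsewhere. Then $\Sigma^2K$ is simply connected, with reduced homology $G$ in degree $n$ and zero elsewhere.

Dranishnikov's extension theorem \cite{Extension} states that, for a finite-dimensional compactum $X$ and a simply connected complex $M$, we have $X\ext M$ exactly when $\dim_{H_i(M)}X\leq i$ for all $i\geq1$. Hence $L_{G,n}\df L_K$ is as required. The last assertion follows from the equality $\dim_G(X\times[0,1])=\dim_GX+1$, valid for $X\neq\emptyset$ and $G\neq0$ \cite{Survey}.
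\end{proof}

\begin{rem}
Two limits of the method deserve mention. First, records can be read only where three regions meet. We do not know whether $\dim_GX\leq1$ and $\dim_GX\leq2$ can in general be defined by logics admitted by $X$ itself. Second, the logic $L_K$ is given by its frames. Can it be replaced by a finitely axiomatisable logic when $K$ is finite? Theorem \ref{t:dim} shows that it can when $K$ is a sphere.\qed
\end{rem}

\end{document}
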